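\documentclass[12pt,leqno]{article}
\usepackage{times,amssymb,amsmath}
\def\pf{\noindent{\bf Proof. }}
\def\eop{\hfill$\Box$\bigskip}
\def\V{{\cal V}}
\def\C{{\cal C}}
\def\rk{{\rm rk}\,}
\def\bX{{\bf X}}
\def\bY{{\bf Y}}
\def\bZ{{\bf Z}}
\def\bD{{\bf D}}
\def\bM{{\bf M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the number of Borel orbits in a spherical homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of
characteristic zero, and let $B=TU$ be a Borel subgroup. We prove Knop's conjecture that no
spherical subgroup of $G$ has more orbits on $G/B$ than $T[U,U]$. This was known for
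solvable subgroups. More precisely, we determine the largest possible number of orbits for
each value of the rank. We also show that, for $G$ semisimple, the overall maximum is
attained only by connected solvable subgroups containing a maximal torus.
\end{abstract}

\section{Introduction}

A homogeneous space $X=G/H$ of a connected reductive group is called {\em spherical} when
some orbit of a Borel subgroup $B$ is dense in it. Brion \cite{Bri} and Vinberg \cite{Vin}
proved that the set $\V(X)$ of all $B$-orbits is then finite. This set is in bijection with
the set of $H$-orbits in the flag variety. For $H=B$ it is the Weyl group $W$, and for $H$
symmetric it underlies the classification of the representations of real reductive groups.

In the symmetric case, Springer \cite{Spr} and Richardson and Springer \cite{RS} described
$\V(X)$ through a map to the twisted involutions in $W$ and the action of a monoid. For
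arbitrary $X$ there is an action of $W$ on $\V(X)$, discovered by Knop \cite{knop} and
studied further in \cite{closures,Res}. The general theory does not provide a list of the
orbits, and it does not tell how large $\V(X)$ can be.

There is a natural candidate for the extremal case. Let $T$ be a maximal torus of $B$, let
$U'$ be the derived subgroup of the unipotent radical of $B$, and let $\Delta$ be the set of
simple roots. The $B$-orbits in $G/TU'$, studied by Timashev in \cite{Tim94}, are as many as
the cosets of all standard parabolic subgroups $W_I$ of $W$. Knop conjectured that no
spherical homogeneous space of $G$ has more $B$-orbits than this one. The conjecture is
recorded by Gandini and Pezzini in \cite{GP}, where it is proved for $H$ solvable. Their
proof rests on an explicit parametrization of the orbits, which in turn uses the structure
theory of solvable spherical subgroups \cite{Avd}. To our knowledge the general case has
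remained open.

The purpose of this paper is to prove the conjecture.

\smallskip

\noindent{\bf Theorem} {\em Let $G$ be a connected reductive group over an algebraically
closed field of characteristic zero. For every spherical subgroup $H$ of $G$,
$$|\V(G/H)|\leq|\V(G/TU')|=\sum_{I\subset\Delta}|W/W_I|.$$}

For $G=GL_n$ the bound is the number $1,\,3,\,13,\,75,\,541,\ldots$ of ordered partitions of
a set with $n$ elements. What we actually prove is a stronger statement, which takes the
rank of $X$ into account.

\smallskip

\noindent{\bf Theorem} {\em For every spherical homogeneous space $X$ of $G$ there is a
subset $J\subset\Delta$ with $|J|\leq\rk X$ such that
$$|\V(X)|\leq\sum_{I\subset J}|W/W_I|.$$
For every $J$, the right hand side is attained by a space of rank $|J|$.}

\smallskip

In particular $|\V(X)|\leq(3/2)^{\rk X}|W|$. The proof also shows that, when $G$ is
semisimple, equality in the first theorem forces $H$ to be connected and solvable and to
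contain a maximal torus.

Our starting point is Carnovale's work on spherical twisted conjugacy classes \cite{Car}.
There, a twisted involution $w$ is attached to every $B$-orbit by following a path in
$\V(X)$, one minimal parabolic subgroup at a time, and the dimension of the dense orbit is
read off from $w$ and the torus $T^{w\theta}$. In a general spherical space there is no
element $w$, but the torus still makes sense. We sort the orbits by their tori, and we use
the path argument to produce reflections fixing a given orbit. The main difficulty is to
label the conjugacy classes of tori by {\em distinct} subsets $I\subset\Delta$, in such a
way that the reflections obtained generate a group of order at least $|W_I|$.

The material is arranged as follows. Section \ref{notation} fixes the notation. In Section
\ref{tori} we count the orbits by means of their tori and we carry out the path argument.
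That these tori separate the orbits of Knop's action is an idea of Ressayre \cite{Res}, and
Lemmas \ref{fixed} and \ref{count} are close to his results. The labels are introduced in
Section \ref{generic}, through parabolic subgroups in general position with respect to $H$.
The model here is the relation between Cartan subgroups and cuspidal parabolic subgroups of
a real group; stabilizers for Knop's action are compared with parabolic subgroups of $W$
also in \cite{GP}. In Section \ref{wonderful} we follow the fixed points of a torus to the
boundary of a wonderful variety, in the spirit of \cite{BL}. This shows, in Section
\ref{simple}, that every class of tori receives a label when all spherical roots are
multiples of simple roots. The other spherical roots need a different argument, which is
given in Section \ref{nonsimple}: each of them bounds $|\V(X)|$ by the average of two
quantities that are controlled by induction. The two theorems are deduced in Section
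\ref{bound}.

\section{Notation}\label{notation}

The base field $k$ is algebraically closed of characteristic zero. The group $G$ is
connected and reductive, with maximal torus $T$, Borel subgroup $B=TU$, root system $\Phi$,
positive roots $\Phi^+$, simple roots $\Delta$ and Weyl group $W$. We write $s_\beta$ for
the reflection in a root $\beta$ and $\dot w$ for a lift of $w\in W$ to $N_G(T)$. A subset
$K\subset\Delta$ determines a root subsystem $\Phi_K$, a subgroup $W_K$, a parabolic
subgroup $P_K\supset B$, the opposite parabolic subgroup $P_K^-\supset T$, and the torus
$Z_K=(\bigcap_{\alpha\in K}{\rm Ker}\,\alpha)^\circ$. For $J\subset\Delta$ we put
$$F(J)=\sum_{I\subset J}\frac{1}{|W_I|}.$$
When $S$ is a subtorus of $T$, the letter $L$ denotes its centralizer in $G$, with Borel
subgroup $B_L=B\cap L$, root system $\Phi_L$ and Weyl group $W_L$. Stabilizers are indicated
by subscripts and fixed point sets by superscripts.

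By $X$ we always mean a spherical homogeneous space of $G$, with dense $B$-orbit $v_0$. The
{\em rank} of $v\in\V(X)$ is the rank of the lattice of weights of $B$-eigenfunctions in
$k(v)$. For $v=v_0$ we denote this lattice by $\Lambda(X)$ and its rank by $\rk X$. The set
of simple roots $\alpha$ with $P_\alpha v_0=v_0$ is denoted by $\Delta^p(X)$. The
corresponding coroots vanish on $\Lambda(X)$.

The $G$-invariant valuations of $k(X)$ form a cone $\C(X)$ in
${\rm Hom}(\Lambda(X),{\mathbb Q})$. It is a fundamental chamber for a finite reflection
group $W_X$, the little Weyl group \cite{Bri90}. Its walls are defined by the set
$\Sigma(X)$ of spherical roots, which will matter only up to positive scalars. The rank, the
cone and the group $W_X$ are unchanged under finite equivariant coverings. Our general
reference for spherical varieties is \cite{Tim}.

\section{The torus of a Borel orbit}\label{tori}

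For $v\in\V(X)$ and $x\in v$, let $T_v$ be the image of $B_x^\circ$ in $B/U=T$. This torus
does not depend on $x$, and the rank of $v$ is $\dim T/T_v$. When $X$ is the twisted
conjugacy class of the identity for an involution $\theta$ preserving $B$ and $T$, and
$v\subset BwB$, we have $T_v=(T^{w\theta})^\circ$.

\begin{lemma}\label{fixed}
Let $S$ be a subtorus of $T$.
\begin{enumerate}
\item For $v\in\V(X)$, the set $v^S$ is non-empty if and only if $S\subset T_v$. In this
case it is a single $B_L$-orbit, and its torus is $T_v$.
\item Every component of $X^S$ is a spherical homogeneous space of $L$, of rank at most
$\rk X$.
\end{enumerate}
\end{lemma}
\pf A maximal torus of $B_x$ projects isomorphically onto $T_v$ and is $B$-conjugate to it.
Hence $T_v$ has a fixed point in $v$, and the criterion for $v^S\neq\emptyset$ follows.
Suppose that $S$ fixes $x$ and $bx$, with $b\in B$. Choose $c\in B_x^\circ$ such that $S$
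and $(bc)^{-1}S(bc)$ lie in the same maximal torus of $B_x$. For $s\in S$, the elements $s$
and $(bc)^{-1}s(bc)$ have the same projection to $T$, so they are equal. Thus $bc\in B_L$
and $bx\in B_Lx$. A maximal torus of $B_x$ containing $S$ lies in $B_L$, so $v$ and $v^S$
have the same torus.

The variety $X^S$ is smooth, with tangent space $({\mathfrak g}/{\mathfrak g}_x)^S$ at $x$.
Therefore the $L$-orbits in $X^S$ are open, and they are its components. By the first part,
each of them has finitely many $B_L$-orbits and has the same rank as some $v\in\V(X)$. This
is at most $\rk X$, as we recall next.\eop

Let $x\in v$ and $\alpha\in\Delta$. The $B$-orbits in $P_\alpha v$ correspond to the orbits
of $(P_\alpha)_x$ on $P_\alpha/B\cong{\mathbb P}^1$. There are four possibilities for the
image of $(P_\alpha)_x$ in $PGL_2(k)$ (see \cite{RS,knop}; the numbering is that of
\cite{Car}).
\begin{enumerate}
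\item[I] It is $PGL_2(k)$, and there is one orbit.
\item[II] It is solvable with non-trivial unipotent radical. There are two orbits, of the
same rank.
\item[III] It is a torus. There are a dense orbit and two orbits of smaller rank.
\item[IV] It is the normalizer of a torus. There are a dense orbit and one orbit of smaller
rank.
\end{enumerate}
Let $s_\alpha$ exchange the two orbits in case II and the two non-dense orbits in case III,
and let it fix all other orbits. Knop proved in \cite[Sections 5 and 6]{knop} that this
defines an action of $W$ on $\V(X)$, and that the stabilizer of $v_0$ is
$W_X\ltimes W_{\Delta^p(X)}$.

If $v$ is dense in $P_\alpha v$ for every $\alpha\in K$, then $\overline v$ is $P_K$-stable.
Hence every $B$-orbit in $P_Kv_0$ is joined to $v_0$ by a {\em path}, each step of which
replaces an orbit $v$ with the dense orbit $v'\neq v$ of $P_\alpha v$, for some
$\alpha\in K$. The rank is constant along a step of type II and it increases along the other
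steps. So $v_0$ has maximal rank, and the orbits of maximal rank form the $W$-orbit of
$v_0$.

\begin{definition}
A {\em pair} of $X$ is a couple $(S,Y)$, where $S$ is a subtorus of $T$ and $Y$ is a
component of $X^S$. It is {\em full} if the $L$-variety $Y$ has rank $\dim T/S$.
\end{definition}

The group $W$ acts on pairs by $w(S,Y)=(w(S),\dot wY)$. This action preserves fullness, and
$W_L$ fixes $(S,Y)$. If $g\in G$ and $gSg^{-1}\subset T$, then $T$ and $g^{-1}Tg$ are
maximal tori of $L$, so
\begin{equation}\label{fusion}
g\in N_G(T)L.
\end{equation}
In particular, two pairs that are conjugate under $G$ are conjugate under $W$.

We say that $v\in\V(X)$ {\em belongs} to $(S,Y)$ if $T_v=S$ and $v^S\subset Y$. By Lemma
\ref{fixed}, every orbit belongs to exactly one pair.

\begin{lemma}\label{count}
No orbit belongs to a pair that is not full. If $(S,Y)$ is full, then the stabilizer in
$W_L$ of the dense $B_L$-orbit of $Y$ is $W_Y$, and exactly $|W_L|/|W_Y|$ orbits belong to
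$(S,Y)$.
\end{lemma}
\pf By Lemma \ref{fixed}, the orbits belonging to $(S,Y)$ correspond to the $B_L$-orbits in
$Y$ with torus $S$. The torus of any $B_L$-orbit in $Y$ contains $S$. So orbits with torus
$S$ exist only if the pair is full, and then they are the orbits of maximal rank. In that
case the rational span of $\Lambda(Y)$ contains all characters of $T$ that are trivial on
$S$, hence it contains $\Phi_L$. This forces $\Delta^p(Y)=\emptyset$, and we conclude by
Knop's theorem.\eop

The next Lemma detects reflections in $W_Y$ by means of tori.

\begin{lemma}\label{path}
Let $(S,Y)$ be a full pair and let $y$ be a point in the dense $B_L$-orbit $u$ of $Y$. For
$K\subset\Delta$ the following are equivalent.
\begin{enumerate}
\item $S$ is not a maximal torus of $(P_K)_y$.
\item There is a root $\beta\in\Phi_K\cap\Phi_L$ such that $s_\beta\in W_Y$.
\end{enumerate}
\end{lemma}
\pf The group $Q=P_K\cap L$ is a parabolic subgroup of $L$ containing $B_L$. Its Levi factor
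has root system $\Phi_K\cap\Phi_L$; let $W_Q$ be its Weyl group. A torus containing $S$ lies
in $L$, and every torus of $Q$ is $Q$-conjugate to a torus of $B_L$. So the first condition
means that $Qu$ contains a $B_L$-orbit whose torus is larger than $S$. In the rest of the
proof, simple roots, paths and Knop's action refer to $L$ and $Y$.

Suppose that there is such an orbit, and join it to $u$ by a path in $Qu$. Some step is not
of type II. Let the last such step correspond to the simple root $\alpha$ and end at $u'$.
It is of type III or IV, so $s_\alpha$ fixes $u'$. The later steps are of type II, so
$u'=wu$ for some $w\in W_Q$. Then $s_\beta$ fixes $u$, for $\beta=w^{-1}\alpha$.

Conversely, let $s_\beta$ fix $u$, and choose $w\in W_Q$ such that $\alpha=w\beta$ is
simple. The orbit $wu$ lies in $Qu$ and is fixed by $s_\alpha$, so it is not in case II with
respect to $\alpha$. In the other three cases the stabilizer contains a torus acting
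non-trivially on ${\mathbb P}^1$. A fixed point of this torus gives an orbit in $Qu$ on
whose torus $\alpha$ is non-trivial. Since $\alpha$ is trivial on $S$, this torus is larger
than $S$.\eop

\section{Parabolic subgroups in general position}\label{generic}

In this section we obtain a lower bound for $|W_Y|$. We begin with a property of root
systems.

\begin{lemma}\label{minor}
Let $I\subset\Delta$. For every $\gamma\in I$, let $\beta_\gamma$ be a positive root whose
support meets $I$ exactly in $\gamma$. Then the group $W'$ generated by the reflections
$s_{\beta_\gamma}$ has order at least $|W_I|$.
\end{lemma}
\pf The roots $\beta_\gamma$ are linearly independent. For $\gamma\neq\delta$, the
difference $\beta_\gamma-\beta_\delta$ has coefficients of both signs, so it is not a root
and $\langle\beta_\gamma,\beta_\delta^\vee\rangle\leq0$. Hence the $\beta_\gamma$ form a
simple system for $W'$.

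Let $\gamma$ and $\delta$ be adjacent. The Dynkin diagram is a forest and supports of roots
are connected. So the supports of $\beta_\gamma$ and $\beta_\delta$ are disjoint, and the
only edge between them joins $\gamma$ to $\delta$. Therefore
$$\langle\beta_\gamma,\beta_\delta^\vee\rangle=ab\,\langle\gamma,\delta^\vee\rangle,$$
where $a\geq1$ is the coefficient of $\gamma$ in $\beta_\gamma$ and $b\geq1$ is the
coefficient of $\delta^\vee$ in $\beta_\delta^\vee$. The same holds with $\gamma$ and
$\delta$ exchanged. It follows that, for all $\gamma\neq\delta$ in $I$, the angle between
$\beta_\gamma$ and $\beta_\delta$ is at least the angle between $\gamma$ and $\delta$.

Let $z$ be a standard Gaussian vector in the real span of $\Phi$. The probability that
$(z,\beta_\gamma)>0$ for all $\gamma\in I$ is $1/|W'|$, and the probability that
$(z,\gamma)>0$ for all $\gamma\in I$ is $1/|W_I|$. By Slepian's inequality \cite{Sle}, the
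probability that all coordinates of a centered Gaussian vector are positive is a
non-decreasing function of the correlations. Hence $1/|W'|\leq1/|W_I|$.\eop

\begin{definition}
Let $(S,Y)$ be a full pair and let $y$ be in the dense $B_L$-orbit of $Y$. The pair is
{\em attached} to $K\subset\Delta$ if $P_Ky$ is open in $X$ and $S$ is a maximal torus of
$(P_K)_y$.
\end{definition}

\begin{proposition}\label{label}
Full pairs attached to the same subset are $W$-conjugate. If $K$ is maximal among the
subsets to which $(S,Y)$ is attached, then at most $|W/W_{\Delta\setminus K}|$ orbits belong
to the $W$-conjugates of $(S,Y)$.
\end{proposition}
\pf Let $(S,Y)$ and $(S',Y')$ be attached to $K$, with points $y$ and $y'$. There is
$g\in P_K$ with $gy=y'$, and by the conjugacy of maximal tori in $(P_K)_{y'}$ we may assume
that $gSg^{-1}=S'$. Then $gY=Y'$, and \eqref{fusion} applies.

Let $K$ be maximal and let $\gamma\in\Delta\setminus K$. The orbit $P_{K\cup\{\gamma\}}y$ is
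open, so $S$ is not a maximal torus of $(P_{K\cup\{\gamma\}})_y$. By Lemma \ref{path} there
is a positive root $\beta_\gamma\in\Phi_{K\cup\{\gamma\}}\cap\Phi_L$ with
$s_{\beta_\gamma}\in W_Y$. The same Lemma, applied to $K$, shows that
$\beta_\gamma\not\in\Phi_K$. Thus the support of $\beta_\gamma$ meets $\Delta\setminus K$
exactly in $\gamma$, and Lemma \ref{minor} gives $|W_Y|\geq|W_{\Delta\setminus K}|$. The
pair has at most $|W|/|W_L|$ conjugates, and $|W_L|/|W_Y|$ orbits belong to each of
them.\eop

\section{Fixed points in the wonderful completion}\label{wonderful}

We need some facts from the theory of embeddings.

\smallskip

\noindent{\bf Toroidal embeddings} (\cite{BB}, \cite[\S29]{Tim}). Let $\bZ$ be a smooth
embedding of a spherical homogeneous space $Z$. It is toroidal if and only if its boundary is
a normal crossing divisor and, at every point $p$, the action maps ${\mathfrak g}$ onto the
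fiber $T_p\bZ(-\log)$ of the logarithmic tangent bundle. Assume that this holds. Then the
$G$-orbits are the strata defined by the boundary. If $Gp$ has codimension $c$, then $G_p$
acts on the normal lines of the $c$ boundary divisors through $p$ by a surjective morphism
$G_p\to(k^*)^c$. We denote its kernel by $G_{(p)}$. The Lie algebra of $G_{(p)}$ is the
kernel of ${\mathfrak g}\to T_p\bZ(-\log)$. If $\bZ$ is complete, it is described by a fan
of strictly convex cones with support $\C(Z)$. The rays correspond to the boundary divisors
and the maximal cones to the closed orbits, which have codimension $\rk Z$.

\smallskip

\noindent{\bf Elementary embeddings} (\cite{BP}, \cite[\S2.4]{SV}). A ray $\rho$ in $\C(Z)$
defines a smooth toroidal embedding $Z\cup D$, where $D$ is an orbit of codimension one and
of rank $\rk Z-1$. Equivariant automorphisms of $Z$ extend to $Z\cup D$. The normal bundle
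of $D$, with its zero section removed, is a spherical homogeneous space $Z_\rho$ of the same
rank as $Z$. The spherical roots of $D$ and of $Z_\rho$ are those of $Z$ that vanish on
$\rho$, so $W_{Z_\rho}$ is the stabilizer of $\rho$ in $W_Z$.

\smallskip

\noindent{\bf Wonderful completions} (\cite{knop96}, \cite[\S3]{Luna}). From now until the
end of Section \ref{nonsimple} we assume that $X=G/H$ satisfies the following condition:
\begin{equation}\label{sober}
\mbox{$G$ is adjoint, $H$ is connected, and $\Gamma=N_G(H)/H$ is finite.}
\end{equation}
Let $\pi\colon X\to\bar X=G/N_G(H)$ be the quotient by $\Gamma$. The group $N_G(H)$ is its
own normalizer, so $\bar X$ has a wonderful completion $\bX$. This is a smooth complete
toroidal embedding whose fan consists of the faces of $\C(X)$. The set $\Sigma=\Sigma(X)$
has $\rk X$ elements, and the $G$-orbits $O_\Theta$ in $\bX$ are indexed by the subsets
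$\Theta\subset\Sigma$. The orbit $O_\Theta$ corresponds to the face on which $\Theta$
vanishes, it has codimension $|\Sigma\setminus\Theta|$, and it lies in the closure of
$O_{\Theta'}$ exactly when $\Theta\subset\Theta'$. The boundary divisors are the closures
$\bD_\sigma$ of the orbits $O_{\Sigma\setminus\{\sigma\}}$. At the point fixed by the Borel
subgroup opposite to $B$, the torus $T$ acts on the normal line of $\bD_\sigma$ with weight
$\sigma$. Finally, if $K\subset\Delta$ contains $\Delta^p(X)$ and the supports of all
elements of $\Theta$, then there is an equivariant morphism
$\overline{O_\Theta}\to G/P_K^-$ whose fiber over the base point is connected and is fixed
pointwise by the radical of $P_K^-$.

\begin{lemma}\label{transversal}
Let $\bZ$ be a smooth toroidal embedding of $Z$, let $R$ be a connected reductive subgroup
of $G$, and let $p$ be a point in a component $\bM$ of $\bZ^R$. Then $\bM$ meets $Z$ if and
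only if $R\subset G_{(p)}$. In this case $\bM$ is transversal to $Gp$ at $p$, and it meets
every $G$-orbit having $p$ in its closure.
\end{lemma}
\pf The variety $\bM$ is smooth, with tangent space $(T_p\bZ)^R$. If $R$ acts non-trivially
on the normal line of a boundary divisor $\bD$ through $p$, then $\bZ^R$ and $\bD^R$ have
the same dimension at $p$, so $\bM\subset\bD$. Otherwise $(T_p\bZ)^R$ maps onto the normal
space of $Gp$. Local equations of the boundary divisors through $p$ then restrict to part of
a system of parameters on $\bM$, and the remaining assertions follow.\eop

For a pair $(S,Y)$ of $X$ we denote by $\bY$ the closure of $\pi(Y)$ in $\bX$. It is a
component of $\bX^S$.

\begin{lemma}\label{closed}
Let $(S,Y)$ be a full pair. Then $\bY$ is a smooth complete toroidal embedding of the
$L$-variety $\pi(Y)$. If $p\in O_\Theta$ is a $T$-fixed point in a closed $L$-orbit of
$\bY$, then $|\Sigma\setminus\Theta|=\dim T/S$ and $S$ is a maximal torus of $G_{(p)}$.
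\end{lemma}
\pf By Lemma \ref{transversal}, the smooth variety $\bY$ is transversal to all the
$G$-orbits it meets. So its boundary has normal crossings, and its logarithmic tangent
spaces are the $S$-invariants in those of $\bX$. Taking $S$-invariants preserves
surjectivity, hence the Lie algebra of $L$ maps onto these spaces and $\bY$ is toroidal.

The closed orbit $Lp$ has codimension $\rk Y=\dim T/S$ in $\bY$. It is also a component of
$\bY\cap O_\Theta$, so its codimension is $|\Sigma\setminus\Theta|$. Since $T\subset G_p$,
the maximal tori of $G_{(p)}$ have dimension $\dim T-|\Sigma\setminus\Theta|=\dim S$. By
Lemma \ref{transversal}, $S\subset G_{(p)}$.\eop

\section{The case of simple spherical roots}\label{simple}

In this section we assume that every $\sigma\in\Sigma$ is a multiple of a simple root
$\alpha_\sigma$, and we put $J=\{\alpha_\sigma~|~\sigma\in\Sigma\}$. Thus $|J|=\rk X$ and
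$J\cap\Delta^p(X)=\emptyset$.

\begin{lemma}\label{attached}
Every full pair has a $W$-conjugate that is attached to a subset containing
$\Delta\setminus J$.
\end{lemma}
\pf Let $(S,Y)$ be full, let $p\in O_\Theta$ be as in Lemma \ref{closed}, and let
$$K=\Delta\setminus\{\alpha_\sigma~|~\sigma\in\Sigma\setminus\Theta\}.$$
This set contains $\Delta\setminus J$, $\Delta^p(X)$ and the supports of the elements of
$\Theta$. The image of $p$ in $G/P_K^-$ is fixed by $T$, so after conjugating by $W$ we may
assume that it is the base point.

The unipotent radical of $P_K^-$ then fixes $p$, so it lies in $G_{(p)}$. Hence the Lie
algebra of $P_K$ maps onto $T_p\bX(-\log)$. This is an open condition on the point, so it
holds on a dense subset of $\bY$. Therefore $P_Ky$ is open in $X$ for $y$ in the dense
$B_L$-orbit of $Y$.

The torus $Z_K$ fixes pointwise the fiber of $\overline{O_\Theta}\to G/P_K^-$ through $p$.
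This fiber is connected and contains the point fixed by the Borel subgroup opposite to $B$.
So $Z_K$ acts on the normal lines at $p$ by the characters
$\sigma\in\Sigma\setminus\Theta$, whose common kernel in $Z_K$ is finite. As $S$ acts
trivially on these lines, $S\cap Z_K$ is finite. By Lemma \ref{closed} we have
$\dim S+\dim Z_K=\dim T$, so $T=SZ_K$. It follows that no root in $\Phi_K$ is trivial on
$S$. By Lemma \ref{path}, $S$ is a maximal torus of $(P_K)_y$.\eop

\begin{proposition}\label{simplebound}
Under the assumptions of this section, $|\V(X)|\leq|W|F(J)$.
\end{proposition}
\pf In each $W$-class of full pairs, choose a pair as in Lemma \ref{attached} and a maximal
subset $K\supset\Delta\setminus J$ to which it is attached. By Proposition \ref{label},
distinct classes receive distinct subsets, and the class with subset $K$ accounts for at
most $|W/W_I|$ orbits, where $I=\Delta\setminus K\subset J$.\eop

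\section{The case of a non-simple spherical root}\label{nonsimple}

We now assume that some $\sigma\in\Sigma$ is not a multiple of a simple root. We say that a
full pair $(S,Y)$ is of the {\em first kind} if all closed $L$-orbits of $\bY$ lie in
$\bD_\sigma$, and of the {\em second kind} otherwise. The two kinds will be counted
separately, and each count will gain a factor $1/2$.

Let $\rho$ be the ray of $\C(X)$ corresponding to $\bD_\sigma$, and let $X\cup D$ be the
associated elementary embedding. The map $\pi$ extends to the quotient
$X\cup D\to\bar X\cup O_{\Sigma\setminus\{\sigma\}}$ by $\Gamma$.

\begin{lemma}\label{first}
At most $\frac12|\V(D)|$ orbits belong to pairs of the first kind.
\end{lemma}
\pf Let $(S,Y)$ be of the first kind. The components of $\bY\cap\bD_\sigma$ are boundary
divisors of $\bY$; let $\rho_1,\ldots,\rho_m$ be their rays in $\C(Y)$. By assumption, every
maximal cone in the fan of $\bY$ contains some $\rho_i$. In particular $m\geq1$. Let $W_i$
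be the stabilizer of $\rho_i$ in $W_Y$. We claim that
\begin{equation}\label{two}
\sum_{i=1}^m|W_Y/W_i|\geq2.
\end{equation}
If not, then $m=1$ and $\rho_1$ is fixed by $W_Y$. So all spherical roots of $Y$ vanish on
$\rho_1$, and $-\rho_1$ lies in $\C(Y)$. A maximal cone containing $-\rho_1$ would also
contain $\rho_1$, which contradicts strict convexity.

Let $Y^+$ be the closure of $Y$ in $X\cup D$. It is a component of the smooth variety
$(X\cup D)^S$, and it maps finitely onto
$\bY\cap(\bar X\cup O_{\Sigma\setminus\{\sigma\}})$. Every component of $\bY\cap\bD_\sigma$
meets $O_{\Sigma\setminus\{\sigma\}}$, by transversality. Hence, for each $i$, there is a
component $E_i$ of $Y^+\cap D$ such that $Y\cup E_i$ is the elementary embedding of $Y$ with
ray $\rho_i$.

By Lemma \ref{transversal}, $E_i$ is a component of $D^S$, and its normal bundle in $Y^+$ is
the restriction of the normal bundle of $D$. Thus $Y_{\rho_i}$ is a component of
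$(X_\rho)^S$. It has the same rank as $Y$, so $(S,Y_{\rho_i})$ is a full pair of $X_\rho$,
with little Weyl group $W_i$. By Lemma \ref{count} and \eqref{two}, the number of orbits in
$X_\rho$ belonging to these $m$ pairs is
$$\sum_{i=1}^m\frac{|W_L|}{|W_i|}\geq2\,\frac{|W_L|}{|W_Y|},$$
that is, at least twice the number of orbits in $X$ belonging to $(S,Y)$.

Distinct components of $(X\cup D)^S$ are disjoint, so distinct pairs $(S,Y)$ give disjoint
sets of pairs of $X_\rho$. Finally, $|\V(X_\rho)|=|\V(D)|$. Indeed, the connected group
$k^*$ acts on $X_\rho$ with quotient $D$ and commutes with $B$, so it preserves each of the
finitely many $B$-orbits.\eop

For the second kind we use the classification of wonderful varieties of rank one
(\cite{Akh}, \cite[Table 1]{Was}). It shows that their generic stabilizer has solvable
identity component only if the spherical root is a simple root or twice a simple root. Let
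$G/H'$ be any spherical homogeneous space whose only spherical root is $\sigma$. Passing
repeatedly to normalizers leads from $H'$ to such a generic stabilizer, and each step has a
diagonalizable quotient \cite{BP}. Hence $(H')^\circ$ is not solvable.

If $\rk X>1$, let $X\cup D'$ be the elementary embedding associated with a ray in the
relative interior of the facet of $\C(X)$ on which $\sigma$ vanishes. If $\rk X=1$, put
$D'=X$. In both cases $\Sigma(D')=\{\sigma\}$, and $\pi$ extends to a morphism
$X\cup D'\to\bX$ that maps $D'$ onto $O_{\{\sigma\}}$.

Let $q\in D'$ and let $M$ be a maximal connected semisimple subgroup of $G_q$. By the above,
$M\neq1$. After translating $q$, we may assume that a maximal torus $S_0$ of $M$ lies in
$T$. Let $L_0$ be its centralizer in $G$. The group $M$ has no non-trivial characters, so by
Lemma \ref{transversal} the component $N$ of $(X\cup D')^M$ through $q$ meets $X$. Let $Y_0$
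be the component of $X^{S_0}$ containing $N\cap X$.

\begin{lemma}\label{basepair}
The pair $(S_0,Y_0)$ has at most $\frac12|W/W_{L_0}|$ conjugates under $W$. For every
$a\in\Gamma$, the pair $(S_0,aY_0)$ is one of them.
\end{lemma}
\pf Let $n\in N_M(S_0)\setminus S_0$. It fixes the points of $N\cap X$, so $nY_0=Y_0$. By
\eqref{fusion} we have $n\in\dot wL_0$ for some $w\in W$. Then $w$ fixes $(S_0,Y_0)$, and
$w\not\in W_{L_0}$ because it acts non-trivially on $S_0$. This proves the first assertion.

Let $a\in\Gamma$. The point $aq\in D'$ has the same stabilizer as $q$. The group $G$ is
transitive on $D'$, and the maximal connected semisimple subgroups of $G_q$ are conjugate.
So there is $g\in N_G(M)$ with $gq=aq$. After multiplying $g$ by an element of $M$, we may
assume that it also normalizes $S_0$. Both $gN$ and $aN$ are the component of
$(X\cup D')^M$ through $aq$. Hence $gY_0=aY_0$, and \eqref{fusion} applies.\eop

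\begin{lemma}\label{second}
At most $\frac12|W/W_{L_0}|\,|\V(Y_0)|$ orbits belong to pairs of the second kind. Here
$\V(Y_0)$ is the set of $B_{L_0}$-orbits in $Y_0$.
\end{lemma}
\pf Let $(S,Y)$ be of the second kind. Then some closed $L$-orbit of $\bY$ contains a
$T$-fixed point $p\in O_\Theta$ with $\sigma\in\Theta$. Let $\bM$ be the component of
$\bX^M$ containing the image of $N$. It meets $O_{\{\sigma\}}$ and $\bar X$, so it meets
$O_\Theta$ by Lemma \ref{transversal}.

Choose $g\in G$ with $p\in g\bM$. Then $gMg^{-1}\subset G_{(p)}$. By Lemma \ref{closed}, $S$
is a maximal torus of $G_{(p)}$. So, after multiplying $g$ on the left by an element of this
group, we may assume that $S_1=gS_0g^{-1}$ lies in $S$. The component of $\bX^{S_1}$ through
$p$ contains both $\bY$ and $g\bM$. Its intersection with $\bar X$ is a component of
$\bar X^{S_1}$ that meets $g\pi(Y_0)$, so it equals $g\pi(Y_0)$. Hence
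$\pi(Y)\subset g\pi(Y_0)$, and $Y$ lies in $Y_1=gaY_0$ for some $a\in\Gamma$. By Lemma
\ref{basepair} and \eqref{fusion}, the pair $(S_1,Y_1)$ is $W$-conjugate to $(S_0,Y_0)$.

We have shown that every orbit belonging to a pair of the second kind meets $Y_1$, for some
$W$-conjugate $(S_1,Y_1)$ of $(S_0,Y_0)$. By Lemma \ref{fixed}, each such $Y_1$ meets
exactly $|\V(Y_0)|$ orbits of $B$. Lemma \ref{basepair} now gives the bound.\eop

Adding the bounds in Lemmas \ref{first} and \ref{second}, we get the following inequality.

\begin{proposition}\label{average}
If some spherical root of $X$ is not a multiple of a simple root, then
$$\frac{|\V(X)|}{|W|}\leq
\frac12\left(\frac{|\V(D)|}{|W|}+\frac{|\V(Y_0)|}{|W_{L_0}|}\right).$$
\end{proposition}

\section{The bound and the extremal subgroups}\label{bound}

We drop assumption \eqref{sober}. For $J\subset\Delta$, let $U_J$ be the subgroup generated
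by $U'$ and the root subgroups of the simple roots outside $J$, and let $H_J=TU_J$. Thus
$H_\Delta=TU'$. The following count is known (see \cite{Tim94,GP}); we include the short
argument.

\begin{lemma}\label{model}
The space $G/H_J$ is spherical of rank $|J|$, and $|\V(G/H_J)|=|W|F(J)$.
\end{lemma}
\pf For $w\in W$ let $J_w=\{\alpha\in J~|~w^{-1}\alpha\not\in\Phi^+\}$. The group $U_J$ is
normal in $B$, and its orbits in $BwB/B$ are parametrized by a $T$-module with weights
$J_w$. These weights are linearly independent, so $H_J$ has $2^{|J_w|}$ orbits in $BwB/B$.
For $I\subset J$ there are $|W/W_I|$ elements $w$ with $I\subset J_w$, whence the formula.
The stabilizers in the open orbit have maximal tori conjugate to $Z_J$, so the rank is
$|J|$.\eop

We can now put together the results of the previous two sections.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic
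zero, and let $X$ be a spherical homogeneous space of $G$. There is $J\subset\Delta$ with
$|J|\leq\rk X$ such that
$$|\V(X)|\leq|\V(G/H_J)|=\sum_{I\subset J}|W/W_I|.$$
In particular, $|\V(X)|\leq|\V(G/TU')|$ and $|\V(X)|\leq(3/2)^{\rk X}|W|$.
\end{theorem}
\pf We argue by induction on $\dim G+\dim X$. If $X=G/H$, then $|\V(X)|$ is the number of
$H$-orbits in $G/B$. This number does not change if $G$ and $H$ are replaced by their images
in the adjoint group, and it does not decrease if $H$ is replaced by $H^\circ$. For $H$
connected, it does not change if $H$ is replaced by $N_G(H)^\circ$, because a connected
group permuting finitely many orbits fixes each of them. None of these operations increases
$\dim G+\dim X$ or $\rk X$. So we may assume that \eqref{sober} holds.

If every spherical root is a multiple of a simple root, the statement is Proposition
\ref{simplebound}. Otherwise we use Proposition \ref{average}. We have $\dim D<\dim X$ and
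$\rk D<\rk X$, so by induction $|\V(D)|/|W|\leq F(J_1)$ for some $J_1\subset\Delta$ with
$|J_1|<\rk X$. The group $L_0$ is a proper Levi subgroup, because $S_0\neq1$ and $G$ is
adjoint, and its simple roots are $W$-conjugate to a proper subset of $\Delta$. By Lemma
\ref{fixed}, $\rk Y_0\leq\rk X$. So by induction $|\V(Y_0)|/|W_{L_0}|\leq F(J_2)$ for some
proper subset $J_2$ of $\Delta$ with $|J_2|\leq\rk X$. We take for $J$ whichever of $J_1$
and $J_2$ has the larger value of $F$.

The last two inequalities follow from $F(J)\leq F(\Delta)$ and from
$|W_I|\geq2^{|I|}$.\eop

\begin{corollary}\label{equality}
Let $G$ be semisimple, and let $H$ be a spherical subgroup with
$|\V(G/H)|=|\V(G/TU')|$. Then $H$ is connected and solvable, it contains a maximal torus of
$G$, and $\dim H=\dim G/B$.
\end{corollary}
\pf We may assume that $G$ is adjoint. Let $H_1\supset H^\circ$ be the subgroup satisfying
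\eqref{sober} that is produced in the proof of Theorem \ref{main}. Then $X=G/H_1$ attains
the bound as well. The subsets $J_1$ and $J_2$ in that proof are proper, so $X$ is as in
Section \ref{simple}. Moreover, every $K\subset\Delta$ occurs in the proof of Proposition
\ref{simplebound}, and the corresponding class accounts for exactly
$|W/W_{\Delta\setminus K}|$ orbits.

Let $d(K)$ be the dimension of a maximal torus of $(P_K)_x$, for $x\in P_Kv_0$. Each $K$ is
maximal for some pair attached to it, so $d$ is strictly increasing. Hence $d(\emptyset)=0$
and $d(\Delta)=\dim T$. The second equality says that $H_1$ contains a maximal torus, which
we may take to be $T$. The pairs in the class corresponding to $\Delta$ are then the
$(T,\{x\})$ with $x\in X^T$. Thus $|X^T|=|W|$, so $N_{H_1}(T)=T$ and $H_1$ is solvable.

The first equality gives $\rk X=\dim T$, hence $\Delta^p(X)=\emptyset$. By the local
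structure theorem \cite[\S4]{Tim} we get $\dim X=\dim B$, that is, $\dim H_1=\dim G/B$. No
spherical subgroup has smaller dimension, so $H^\circ=H_1$.

Finally, $H$ and $H^\circ$ have the same number of orbits in $G/B$, hence the same orbits.
The group $H^\circ$ lies in a Borel subgroup containing $T$, so the $T$-fixed points of
$G/B$ lie in distinct orbits. Therefore $N_H(T)=T$ and $H=H^\circ N_H(T)=H^\circ$.\eop

\begin{remark}{\rm The subgroup $TU'$ is not always the only extremal one. The subgroup
$SL_2\times SL_2$ of $Sp_4$ has four orbits in the flag variety, and they split into $4$,
$4$, $4$ and $5$ orbits under a Borel subgroup $H$ of $SL_2\times SL_2$. The total is
$17=8+4+4+1$. The group $H$ is not conjugate to $TU'$, because both of its roots are
long.}\end{remark}

\begin{remark}{\rm The assumption on the characteristic enters through Knop's description of
the stabilizer of $v_0$, the facts on embeddings in Section \ref{wonderful}, and the
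construction of the subgroup $M$ in Section \ref{nonsimple}. We make no claim in positive
characteristic.}\end{remark}

\end{document}
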